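\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtcolorbox{result}{colback=white,arc=1mm,boxrule=0.25mm}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}

\title{Majority suffices: Short proofs for smooth boosting\\ and the tightness of the hardcore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc, Hayderi, Koch, and Tan proved that a class which is weakly learnable to accuracy $\frac12+\gamma$ from $m$ samples, over every smooth distribution, may need $\tilde\Omega(m/\gamma^2)$ samples to be strongly learned. We give a short proof, and the bound it yields is $\Omega(m/\gamma^2)$, with no logarithmic loss. The class is a disjoint union of halfspaces, and the weak learner remembers one example from each.

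The same authors proved that the factor $\gamma^2$ lost in circuit size in Impagliazzo's hardcore theorem is unavoidable. Kumar later gave a simpler proof for sizes $s\ge1/\gamma^{2+\varepsilon}$. We show that the majority function itself is a witness for all $s\ge\Omega(1/\gamma^2)$, by an argument with no counting and no pseudorandomness. A short supplement reduces the number of variables to $O(1/\gamma^2+\log s)$. All our lower bounds come from a single application of Parseval's identity.
\end{abstract}

\section{Introduction}

A boosting algorithm turns a learner that barely beats random guessing into one that is almost always right~\cite{Sch90,Fre95}. It does so by running the weak learner on many reweightings of the data. Each run needs examples, and it is natural to ask by what factor the total number of examples must grow.

\paragraph{Smooth boosting.} A distribution on a finite set is \emph{$\kappa$-smooth} if no point has more than $\kappa$ times its uniform weight. Throughout, ``smooth'' means that $\kappa$ is a constant. Boosters that use only smooth reweightings were formalized by Servedio~\cite{Ser03}, and are valued for their tolerance of noise. They also have a role in complexity theory: as Klivans and Servedio~\cite{KS03} explained, they give proofs of Impagliazzo's hardcore theorem~\cite{Imp95}. In both settings, starting from accuracy $\frac12+\gamma$ costs a factor of $1/\gamma^2$. In the first it is paid in samples, and in the second in gates.

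\section{This work}

Blanc, Hayderi, Koch, and Tan~\cite{BHKT24} showed that both costs are necessary. We give simpler proofs of both of their theorems.

\subsection{First result: The sample complexity of smooth boosting}

\begin{result}
\begin{theorem}\label{thm:boost}
For each $\kappa\ge1$ there is a $c>0$ such that, for all $m\ge2$ and $\gamma\in(0,0.49]$, some concept class $\cC$ has the following properties.
\begin{enumerate}
\item \textbf{Weak learning takes $m$ samples:} An efficient learner, given $m$ examples from any $\kappa$-smooth distribution, reaches accuracy $\frac12+\gamma$ except with probability at most $\min\{1/(cm),\,2e^{-c\gamma^2m}\}$.
\item \textbf{Strong learning takes $\Omega(m/\gamma^2)$ samples:} For every learner that uses $q$ uniform examples, there is a target in $\cC$ on which it reaches accuracy $0.99$ with probability at most $2^q e^{-cm/\gamma^2}$.
\end{enumerate}
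\end{theorem}
\end{result}

This is~\cite[Theorem 1]{BHKT24}, with $\Omega$ in place of $\tilde\Omega$. The formal version given there loses a factor of $\log(1/\gamma)$ and assumes $m\ge\mathrm{poly}(1/\gamma)$.

\paragraph{Comparison with the original proof.} The lower bound of~\cite{BHKT24} introduces soft junta complexity, relates it to junta complexity by randomized rounding, and uses a coupling to prove concentration for random balanced functions. Here these steps are replaced by Parseval's identity. Their weak learner sums $k$ dependent predictors. Its analysis bounds the marginals of smooth distributions and the tails of the sum, treats biased targets separately, and selects a threshold on a validation set. Our learner needs none of these steps. Its advantage is an average of independent terms, and we compute two moments.

\subsection{Second result: Tightness of Impagliazzo's hardcore theorem}

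Suppose that every circuit of size $s$ errs on $1\%$ of the inputs to $f$. The hardcore theorem gives a set of constant density on which circuits of size a small multiple of $\gamma^2s$ have accuracy below $\frac12+\gamma$. Lu, Tsai, and Wu~\cite{LTW11} showed that a class of black-box proofs must lose the factor $\gamma^2$, and~\cite{BHKT24} showed that the statement itself must. The uniform distribution on a set of density $1/\kappa$ is $\kappa$-smooth, so it is enough to consider smooth distributions.

\begin{result}
\begin{theorem}\label{thm:hardcore}
For every integer $s\ge1$, the function $f=\Maj_{4s+1}$ has the following properties.
\begin{enumerate}
\item \textbf{Mild hardness:} No circuit of size $s$ agrees with $f$ on $99\%$ or more of its inputs.
\item \textbf{Small circuits on every dense set:} For all $\gamma\in(0,\frac12]$, all $\kappa\ge1$, and every $\kappa$-smooth $\cD$, some circuit of size $O(1+\kappa^2\gamma^2s)$ agrees with $f$ with probability at least $\frac12+\gamma$ over $\cD$.
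\end{enumerate}
\end{theorem}
\end{result}

For constant $\kappa$ this gives~\cite[Theorem 2]{BHKT24} in its whole stated range, $s\ge\Omega(1/\gamma^2)$. One explicit function serves for all $\gamma$ and all densities. Explicitness is possible because that theorem leaves the number of variables free, so a linear lower bound is enough.

One may also want a witness with far fewer than $s$ variables. The one in~\cite{BHKT24} has about $\log(\gamma^2s)/\gamma^2$. The same lemmas and a count of circuits match or improve on this.

\begin{theorem}[Short inputs]\label{thm:short}
Let $\gamma\in(0,\frac12]$, and let $s\ge1/\gamma^2$ and $n\ge4/\gamma^2+2\log s+12$ be integers. Some $f:\bits^n\to\bits$ has both properties of Theorem~\ref{thm:hardcore}, for this $\gamma$ and all $\kappa\ge1$.
\end{theorem}

\paragraph{Comparison with Kumar's proof.} The simplest earlier proof that we know of is due to Kumar~\cite{Kum25}, who builds on Andreev, Clementi, and Rolim~\cite{ACR97}. It combines a counting argument for random juntas, a $4$-wise uniform generator with small circuits, the fourth moment method, and Lupanov's theorem. It requires $s\ge1/\gamma^{2+\varepsilon}$ and does not address sample complexity. The proof of Theorem~\ref{thm:hardcore} uses none of those four tools and has no $\varepsilon$. Within its range, Kumar's result has further strengths that are not part of the theorem of~\cite{BHKT24} and that we do not recover. In particular, it allows arbitrary distributions and needs only $O(\log s)$ variables.

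\subsection{Other related work}

Several ingredients come from~\cite{BHKT24}: the use of majority, which they show to be a tight example for juntas; the margin estimate in Lemma~\ref{lem:margin}; the pairing of circuit counting with Lupanov's theorem, which we use for Theorem~\ref{thm:short}; and a learner that overwrites table entries as examples arrive. Like them, we bound sample complexity by counting label sequences, an argument that goes back to Benedek and Itai~\cite{BI91}. We prove all of these steps afresh, apart from Lupanov's theorem.

Identifying a halfspace from its low-degree Fourier coefficients is Chow's idea~\cite{Cho61}, and Lemma~\ref{lem:decode} is an easy robust case of it. At each address, our weak learner is a one-example version of the averaging rule for halfspaces used in~\cite{Ser03}.

\section{Proof overview for Theorem~\ref{thm:hardcore}: Tightness of the hardcore theorem}

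All three theorems use one family of functions. We write $\odot$ for the coordinatewise product.

\begin{definition}[Addressed majority]
Let $k$ be odd and let $J$ be a set of $b$ \emph{addresses}. For a matrix $W\in\bits^{J\times k}$ with rows $W_j$, define $f_W:J\times\bits^k\to\bits$ by
\[
f_W(j,x)=\Maj_k(W_j\odot x).
\]
We call $z_i=W_{j,i}x_i$ the $i$th \emph{vote}, and write $\cC_{b,k}$ for the class of all the $f_W$.
\end{definition}

Ordinary majority is the case of one address and $W=(1,\dots,1)$. In~\cite{BHKT24} the votes are balanced functions of disjoint inputs. Here they share an address, and each is multiplied by a bit of its own. The gain is that the entries of $W$ are the signs of degree-one Fourier coefficients, so any good approximation reveals most of them. Write $h_j=h(j,\cdot)$ and $\wh{h_j}(i)=\E_x[h(j,x)x_i]$, and let $\dist$ be the fraction of inputs on which two functions differ.

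\begin{lemma}[Decoding]\label{lem:decode}
If $h:J\times\bits^k\to\bits$ has $\dist(h,f_W)\le0.01$, then $W_{j,i}\,\wh{h_j}(i)>0$ for at least $92\%$ of the pairs $(j,i)$.
\end{lemma}

For a weak approximation, on the other hand, it is enough to poll a few votes.

\begin{lemma}[Polling]\label{lem:poll}
For every $W$, every $\kappa$-smooth $\cD$ on $J\times\bits^k$, and every $\gamma\in(0,\frac12]$, there are an odd $r=O(1+\kappa^2\gamma^2k)$ and indices $i_1,\dots,i_r$ such that $\Maj_r(z_{i_1},\dots,z_{i_r})$ agrees with $f_W$ with probability at least $\frac12+\gamma$ over $\cD$.
\end{lemma}

Theorem~\ref{thm:hardcore} follows because a small circuit reads few variables, while a poll can be tallied in linear size.

\section{Proof overview for Theorem~\ref{thm:boost}: Sample complexity of smooth boosting}

We use $\cC_{b,k}$ with $b=\Theta(m)$ and $k=\Theta(1/\gamma^2)$. By Lemma~\ref{lem:decode}, a strong learner finds most of the $bk$ bits of $W$, and each label supplies one bit.

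The weak learner, on seeing $(j,x)$ with label $y$, guesses that $W_j=yx$. To see why this works, suppose that there is one address, and let $g$ be the target times the density of $\cD$. The expected correlation of the resulting hypothesis with the target is
\[
\E_{x,x'}\big[g(x)g(x')\,\Maj_k(x\odot x')\big]=\sum_{S\subseteq[k]}\wh{\Maj_k}(S)\,\wh g(S)^2 .
\]
By smoothness, $g$ has bounded norm and constant weight in degree one. Hence the degree-one terms contribute $\Omega(1/\sqrt k)$. When $k\equiv1\pmod4$, the negative coefficients of majority have size $O(k^{-3/2})$, so the other terms cannot cancel this. Averaging over the addresses gives high probability.

\section{Preliminaries}

\paragraph{Notation and conventions.} Expectations over $j$ and $x$ are uniform unless marked otherwise, and $\log$ is to base two. For $g:\bits^k\to\mathbb R$ we write $\wh g(S)=\E_x[g(x)x^S]$, where $x^S=\prod_{i\in S}x_i$. Parseval's identity says that $\|g\|^2:=\E_x[g(x)^2]=\sum_S\wh g(S)^2$. The \emph{advantage} of $h$ for a target $f$ is $\E_\cD[fh]$, so advantage $2\gamma$ means accuracy $\frac12+\gamma$. We set $\sign(0)=1$.

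\paragraph{Circuits.} Gates are arbitrary and have fan-in two, and size is the number of gates. A tree of binary adders computes $\Maj_r$ in size $O(r)$. For Theorem~\ref{thm:short} only, we use Lupanov's theorem~\cite{Lup58} that every Boolean function of $\ell$ bits has a circuit of size $O(2^\ell/\ell)$.

\paragraph{Standard probability facts.} By Hoeffding's inequality~\cite{Hoe63}, an average of $N$ independent variables, each confined to an interval of length $L$, falls at least $\varepsilon$ below its mean with probability at most $e^{-2N\varepsilon^2/L^2}$. If a $\mathrm{Poisson}(b)$ number of i.i.d.\ items are sorted into types, the lists of items of different types are independent, and a type of probability $\pi$ occurs $\mathrm{Poisson}(b\pi)$ times. Also, $\Pr[\mathrm{Poisson}(b)>2b]\le(e/4)^b\le e^{-b/3}$.

For $k=2a+1$, let $p_k=\binom{2a}{a}4^{-a}$ be the probability that $k-1$ uniform signs sum to zero. The usual estimate for the central binomial coefficient is
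\[
\frac1{2k}\le p_k^2\le\frac1k .
\]
A sum of $k$ uniform signs takes each value with probability at most $p_k$, as one sees by conditioning on the first sign. Finally, $\wh{\Maj_k}(i)=p_k$, since a vote matters exactly when the others are tied.

\section{Properties of majority: Proofs of Lemmas~\ref{lem:decode} and~\ref{lem:poll}}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
The coefficient of $x_i$ in $f_W(j,\cdot)$ is $p_kW_{j,i}$. If a $\beta$ fraction of the pairs have $W_{j,i}\wh{h_j}(i)\le0$, then by Parseval's identity,
\[
\frac\beta2\le\beta kp_k^2\le\E_j\sum_{i}\big(\wh{h_j}(i)-p_kW_{j,i}\big)^2\le\E_{j,x}\big[(h-f_W)^2\big]\le0.04 .\qedhere
\]
\end{proof}

\begin{lemma}[Margin]\label{lem:margin}
Over any $\kappa$-smooth $\cD$, the votes satisfy $|\sum_iz_i|\ge\sqrt k/(4\kappa)$ with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Let $u=\sqrt k/(4\kappa)$. On a uniform input the votes are independent uniform signs. Their sum is odd, and $(-u,u)$ contains at most $2u$ odd integers. Hence $\Pr_\cD[|\sum_iz_i|<u]\le\kappa\cdot2u\cdot p_k\le\frac12$.
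\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poll}]
Let $r$ be the least odd integer that is at least $(64\kappa\gamma)^2k$. If $r>k$, use all $k$ votes instead. Otherwise choose $i_1,\dots,i_r\in[k]$ independently and uniformly.

Let $\varphi(\mu)$ be the expected majority of $r$ independent signs of mean $\mu$. Given the input, the signs $f_Wz_{i_1},\dots,f_Wz_{i_r}$ are independent with mean $|\sum_iz_i|/k$. The expected advantage of the poll is therefore $\E_\cD[\varphi(|\sum_iz_i|/k)]$.

The derivative of the expected majority with respect to the mean of one sign is the probability that the others are tied. So $\varphi(0)=0$ and
\[
\varphi'(\mu)=rp_r(1-\mu^2)^{(r-1)/2},
\]
a case of the Margulis--Russo formula. This is nonnegative on $[0,1]$, and by Bernoulli's inequality it is at least $rp_r/2\ge\sqrt r/4$ on $[0,1/\sqrt r]$. By Lemma~\ref{lem:margin}, the expected advantage is at least
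\[
\frac12\,\varphi\Big(\frac1{4\kappa\sqrt k}\Big)\ge\frac{\sqrt r}{32\kappa\sqrt k}\ge2\gamma .
\]
Some choice of indices does at least this well.
\end{proof}

\section{Proofs of Theorems~\ref{thm:hardcore} and~\ref{thm:short}}

\subsection{Proof of Theorem~\ref{thm:hardcore}}

Take one address, $k=4s+1$, and $W=(1,\dots,1)$. A circuit $h$ of size $s$ reads at most $2s$ variables, so $\wh h(i)=0$ for more than half of the indices $i$. By Lemma~\ref{lem:decode}, $\dist(h,\Maj_k)>0.01$. For the second property, the poll of Lemma~\ref{lem:poll} is a majority of $r=O(1+\kappa^2\gamma^2s)$ input variables, and has a circuit of size $O(r)$.\qed

\subsection{Short inputs: Proof of Theorem~\ref{thm:short}}

This subsection is not needed for Theorems~\ref{thm:boost} and~\ref{thm:hardcore}. We view each column of $W$ as a function of the address, and draw the columns from a code whose words have small circuits.

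\begin{claim}[A code of easy functions]\label{claim:code}
For all integers $k,t\ge1$, there are an $\ell\le k+2\log t+6$ and a set $\Phi$ of at least $(kt)^{t/3}$ functions $\bits^\ell\to\bits$, each of circuit size $O(t)$, whose pairwise distances are at least $\frac13$.
\end{claim}

\begin{proof}
If $t\le\sqrt k$, take all parities of $t$ out of $k$ bits. There are $\binom kt\ge(k/t)^t\ge(kt)^{t/3}$ of them, at pairwise distance $\frac12$.

If $t>\sqrt k$, let $2^\ell$ be the least power of two that is at least $18t\ln t$. By Hoeffding's inequality, a ball of radius $\frac13$ contains at most an $e^{-2^\ell/18}\le t^{-t}$ fraction of all functions. Greedy selection, as in the Gilbert--Varshamov bound, thus gives $t^t\ge(kt)^{t/3}$ functions. Each has size $O(2^\ell/\ell)=O(t)$ by Lupanov's theorem.
\end{proof}

Let $k$ be the least odd integer that is at least $1/\gamma^2$, and let $t=\lceil24s/k\rceil=O(\gamma^2s)$. Then $s\ge4$, $5\le k\le2/\gamma^2\le2s$, and $12\le t\le6s$. Take $\Phi$ from the claim, put $M=|\Phi|$ and $J=\bits^\ell$, and consider the $M^k$ matrices $W$ with columns in $\Phi$. The number of variables of $f_W$ is
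\[
N=k+\ell\le4/\gamma^2+2\log s+12\le\min\{n,9s\}.
\]
Every such $f_W$ has the second property, since Lemma~\ref{lem:poll} polls $O(\kappa^2)$ votes and each costs $O(t)$ gates.

For the first property, fix $h$ and let $Z_{j,i}=\sign(\wh{h_j}(i))$. If $\dist(h,f_W)\le0.01$, then by Lemma~\ref{lem:decode} at least half of the columns of $W$ are within distance $0.16<\frac16$ of the same columns of $Z$. Those columns are determined by $Z$. Hence $h$ is $0.01$-close to $f_W$ for at most $2^kM^{k/2}$ matrices. As $t\ge12$, we have $M/4\ge(24s)^{t/3}/4\ge(16s)^{t/3}$, so these matrices form a fraction at most
\[
(4/M)^{k/2}\le(16s)^{-kt/6}\le(16s)^{-4s}.
\]
Circuits of size $s$ compute at most $(16(N+s)^2)^s\le(40s)^{2s}<(16s)^{4s}$ functions. So some $f_W$ is $0.01$-close to none of them.

Finally, add $n-N$ dummy variables. Hardness persists because these can be fixed to the values best for a given circuit. The second property persists because marginals of $\kappa$-smooth distributions are $\kappa$-smooth.\qed

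\section{Proof of Theorem~\ref{thm:boost}}

We prove both bounds for $\cC_{b,k}$ and then choose $b$ and $k$.

\subsection{The lower bound}

\begin{lemma}[Strong learning needs $\Omega(bk)$ samples]\label{lem:lower}
For uniformly random $W$, a learner given $q$ uniform examples labeled by $f_W$ reaches accuracy $0.99$ with probability at most $2^qe^{-bk/3}$.
\end{lemma}

\begin{proof}
Fix the learner's coins and the unlabeled examples, which are independent of $W$. There remain at most $2^q$ possible hypotheses. By Lemma~\ref{lem:decode}, a given $h$ has accuracy $0.99$ only if $W$ agrees with the fixed matrix $(\sign(\wh{h_j}(i)))_{j,i}$ in at least $92\%$ of its entries. By Hoeffding's inequality this has probability at most $e^{-2(0.42)^2bk}\le e^{-bk/3}$. Take a union bound.
\end{proof}

\subsection{The weak learner}

\begin{result}
\textbf{Initialize:} Choose $V\in\bits^{J\times k}$ uniformly at random, and draw $T\sim\mathrm{Poisson}(b)$.

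\textbf{Learn:} Draw $\min\{T,2b\}$ examples. For each example $((j,x),y)$, set $V_j\leftarrow yx$.

\textbf{Output:} $f_V$.
\end{result}

\begin{lemma}[Weak learning needs $O(b)$ samples]\label{lem:upper}
Suppose that $k\equiv1\pmod4$ and $k\ge1024\kappa^4$. For every target $f_W$ and every $\kappa$-smooth $\cD$, the output has advantage at least $1/(1024\kappa^3\sqrt k)$, except with probability at most
\[
\min\big\{O(\kappa^8/b),\ 2e^{-\Omega(b/(\kappa^8k))}\big\}.
\]
\end{lemma}

We use a consequence of the classical formula for the spectrum of majority (see~\cite[Section 5.3]{OD14}), and include its derivation.

\begin{fact}[The negative coefficients of majority are small]\label{fact:spectrum}
If $k\equiv1\pmod4$, then $|\wh{\Maj_k}(S)|\le p_k$ and $\wh{\Maj_k}(S)\ge-4p_k/k$ for all $S$.
\end{fact}

\begin{proof}
Write $k=2a+1$, so that $a$ is even. Coefficients of even degree vanish, so let $|S|=2d+1$ and $i\in S$. Averaging over $x_i$ gives $\wh{\Maj_k}(S)=p_k\E[x^{S\setminus\{i\}}\mid\sum_{l\ne i}x_l=0]$. By symmetry, this conditional expectation is the average of all monomials of degree $2d$ at one balanced point of $\bits^{2a}$. Their sum is the coefficient of $u^{2d}$ in $(1+u)^a(1-u)^a=(1-u^2)^a$. Thus
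\[
\wh{\Maj_k}(S)=(-1)^d\,p_k\binom ad\Big/\binom{2a}{2d}.
\]
Since $\binom{2a}{2d}\ge\binom ad^2$, the magnitude is at most $p_k/\binom ad$. If the sign is negative then $d$ is odd, so $0<d<a$ and $\binom ad\ge a\ge k/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We analyze the learner that draws all $T$ examples. The cap at $2b$ adds at most $e^{-b/3}$ to the failure probability.

Write $p=p_k$. Let $\rho(j,x)=b2^k\,\cD(j,x)\in[0,\kappa]$ be the density of $\cD$, and let $g=\rho f_W$. Then
\begin{equation}\label{eq:weight}
\E_j\|g_j\|^2\le\kappa
\qquad\text{and}\qquad
\E_j\sum_i\wh{g_j}(i)^2\ge\frac1{64\kappa^2}.
\end{equation}
The first bound holds because $\E[\rho^2]\le\kappa\E[\rho]=\kappa$. The second follows by Cauchy--Schwarz from Lemma~\ref{lem:margin}, which gives
\[
\E_j\sum_iW_{j,i}\,\wh{g_j}(i)=\E_\cD\Big|\sum_iz_i\Big|\ge\frac{\sqrt k}{8\kappa}.
\]

The advantage of $f_V$ is $A=\frac1b\sum_jA_j(V_j)$, where
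\[
A_j(v)=\E_x\big[g_j(x)\,\Maj_k(v\odot x)\big]=\sum_S\wh{\Maj_k}(S)\,\wh{g_j}(S)\,v^S .
\]
Since $T$ is Poisson, the rows $V_j$ are independent, and address $j$ receives $\mathrm{Poisson}(\lambda_j)$ examples, where $\lambda_j=\E_x[\rho_j(x)]\le\kappa$. So with probability $e^{-\lambda_j}$ the row $V_j$ is uniform. Otherwise it equals $f_W(j,x)\,x$ for an $x$ of density $\rho_j/\lambda_j$. Put $\theta_j=(1-e^{-\lambda_j})/\lambda_j$, with $\theta_j=1$ if $\lambda_j=0$, and note that $\frac1{2\kappa}\le\frac1{1+\lambda_j}\le\theta_j\le1$. As $A_j$ is an odd function, Fact~\ref{fact:spectrum} gives
\begin{align*}
\E[A_j(V_j)]&=\theta_j\E_x[g_j(x)A_j(x)]=\theta_j\sum_S\wh{\Maj_k}(S)\,\wh{g_j}(S)^2
\ge\frac p{2\kappa}\sum_i\wh{g_j}(i)^2-\frac{4p}k\|g_j\|^2,\\
\E[A_j(V_j)^2]&=\E_x\big[(e^{-\lambda_j}+\theta_j\rho_j(x))A_j(x)^2\big]\le2\kappa\|A_j\|^2\le2\kappa p^2\|g_j\|^2 .
\end{align*}
By~\eqref{eq:weight}, independence, and $k\ge1024\kappa^4$,
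\[
\E[A]\ge p\Big(\frac1{128\kappa^3}-\frac{4\kappa}k\Big)\ge\frac p{256\kappa^3}
\qquad\text{and}\qquad
\mathrm{Var}[A]\le\frac{2\kappa^2p^2}b .
\]
Chebyshev's inequality bounds $\Pr[A<p/(512\kappa^3)]$ by $O(\kappa^8/b)$. Since $|A_j|\le\kappa$, Hoeffding's inequality also bounds it by $e^{-\Omega(bp^2/\kappa^8)}$. The lemma follows because $p\ge1/(2\sqrt k)$.
\end{proof}

\subsection{Setting the parameters}

Let $K=(2048\kappa^3\gamma)^{-2}$. Suppose first that $K\ge2048\kappa^4$. Let $b=\lfloor m/2\rfloor$, and let $k$ be the largest integer at most $K$ with $k\equiv1\pmod4$. Then $k\ge K/2\ge1024\kappa^4$. By Lemma~\ref{lem:upper}, $m$ examples give advantage $2\gamma$ with the required failure probability. As $bk=\Omega(m/(\kappa^6\gamma^2))$, Lemma~\ref{lem:lower} gives the lower bound.

Otherwise $\gamma$ is bounded below in terms of $\kappa$, and a lower bound of $\Omega(m)$ is all that is needed. Take $k=1$ and $b=\lceil m/100\rceil$, so that Lemma~\ref{lem:lower} supplies it. The weak learner outputs any concept consistent with its $m$ examples. By a union bound over the class, its accuracy is at least $0.99\ge\frac12+\gamma$ except with probability $2^be^{-m/100}\le2e^{-\Omega(m)}$. This proves Theorem~\ref{thm:boost}.\qed

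\end{document}
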